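\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remarks}[theo]{Remarks}

\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}_{\alpha}}
\newcommand{\Pab}[1]{\mathcal{P}_{\alpha,\beta}^{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\title{\bf\Large A Short Proof of the Piterbarg Theorems\\ for Chi-processes with Trend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $\chi_n$ be the Euclidean norm of $n$ independent copies of a centered Gaussian process $X$, and let $g$ be a trend function. Hashorva and Ji found the exact asymptotics of
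\[
\pk{\sup_{t\in[0,T]}\bigl(\chi_n(t)-g(t)\bigr)>u},\qquad u\to\infty,
\]
for stationary and for non-stationary $X$, by the double sum method on a cylinder. We give one short proof that covers both cases and all parameter regimes. A projection reduces $\chi_n$ to $X$, a comparison with fractional Brownian motion gives the Laplace transform of the supremum, and a monotonicity property of the density allows us to invert it. The proof has no double sum and assumes none of the theorems of Pickands and Piterbarg.

\medskip
\noindent{\bf Key words:} Chi-process; Pickands constant; generalized Piterbarg constant; Laplace transform; Gaussian comparison.

\medskip
\noindent{\bf AMS Classification:} Primary 60G15; Secondary 60G70.

\section{Introduction}

The exact tail of the supremum of a Gaussian process is usually expressed through two families of constants. Let $B_\alpha$ be a standard fractional Brownian motion (fBm) with Hurst index $\alpha/2\in(0,1]$, and put
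\[
Z(t)=e^{\sqrt2B_\alpha(t)-t^\alpha},\qquad
\Ha[0,S]=\E{\sup_{t\in[0,S]}Z(t)},\qquad
\Pab{d}[0,S]=\E{\sup_{t\in[0,S]}e^{-dt^\beta}Z(t)},
\]
where $d,\beta>0$. The {\it Pickands constant} and the {\it generalized Piterbarg constant} are
\[
\Ha=\lim_{S\to\infty}\frac{\Ha[0,S]}{S},\qquad \Pab{d}=\lim_{S\to\infty}\Pab{d}[0,S].
\]
Throughout, $T>0$ is fixed and $X$ is a centered Gaussian process with continuous paths. We write $\varphi$ for the $N(0,1)$ density, and $\sim$ when a ratio tends to $1$. The theorem of Pickands (1969) says that $\mathbb{P}\{\sup_{[0,T]}X>u\}\sim T\Ha u^{2/\alpha-1}\varphi(u)$ if $X$ is stationary with a covariance function $r$ that is less than $1$ away from the origin and satisfies

\medskip
{\bf Assumption R1}. For some $\alpha\in(0,2]$ we have $1-r(t)\sim|t|^\alpha$ as $t\to0$.

\medskip\noindent
Its non-stationary counterpart, Piterbarg's theorem (see Piterbarg (1996)), concerns processes of the following kind.

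\medskip
{\bf Assumption A1}. The standard deviation $\sigma$ of $X$ is less than $1$ on $[0,T)$, and for some $\nu\in(0,2]$ and $\mu,A,D>0$
\[
1-\sigma(t)\sim A(T-t)^\mu,\qquad 1-\operatorname{Corr}(X(s),X(t))\sim D|t-s|^\nu,\qquad s,t\uparrow T.
\]

Let $\vk X=(X_1,\ldots,X_n)$ consist of $n\ge1$ independent copies of $X$, and let $\chi_n(t)=\|\vk X(t)\|$ be the associated chi-process. Its high excursions were studied by Albin (1990) and Piterbarg (1994, 1996). Hashorva and Ji (2015) subtracted a bounded measurable trend $g$ satisfying one of the next two conditions.

\medskip
{\bf Assumption G1}. For some $c,\beta>0$ we have $g(t)\sim ct^\beta$ as $t\downarrow0$. The origin is the unique minimum point, in the sense that $g(0)=0$ and $\inf_{[\delta,T]}g>0$ for each $\delta\in(0,T]$; see Remarks \ref{rem} b).

\medskip
{\bf Assumption G2}. For some $\widetilde c\in\R$ and $\widetilde\beta>0$ we have $g(T)-g(t)=\widetilde c\,(T-t)^{\widetilde\beta}(1+o(1))$ as $t\uparrow T$.

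\medskip
To find the tail of $\sup_{[0,T]}(\chi_n-g)$, they start from Piterbarg's results for stationary chi-processes and pass to a Gaussian field on the product of $[0,T]$ and the unit sphere. They cut this cylinder into cells, prove a limit theorem for one cell, and bound the sum of the joint exceedance probabilities over pairs of cells. The extensions by Liu and Ji (2014) and Bai (2018) also rest on the double sum method, as does the recent work of Ievlev et al.\ (2026) on vector-valued processes. For a single stationary Gaussian process without trend, a short direct proof of Pickands' theorem was given by Albin and Choi (2010).

In this paper we prove the theorems of Hashorva and Ji from three observations.
\begin{enumerate}
\item[i)] The Laplace transform of $\sup(X-g)$ lies between two constants $\Pab{d}[0,S]$, up to an explicit factor. This follows from a comparison of increments that is valid on the whole relevant interval at once.
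\item[ii)] The density of a Gaussian maximum, divided by $\varphi$, is essentially monotone. So the Laplace transform determines the exact tail.
\item[iii)] The projection of $\vk X$ on the direction of $\vk X(s)$ lies below $\chi_n$, touches it at $s$, and has the law of $X$ reweighted by an explicit function of $X(s)$. This bounds the tail for $\chi_n$ from both sides in terms of $X$.
\end{enumerate}
No cells, joint exceedance probabilities or weak convergence of processes are needed. The three parameter regimes separate only when a constant is evaluated.

Several ingredients are due to others. The comparison in i) is a version of the Slepian inequality for Brown--Resnick processes in D\c{e}bicki and Hashorva (2020); see also D\c{e}bicki (2002). We prove it by the interpolation that Chatterjee (2005) used for the Sudakov--Fernique inequality. The principle that the exact tail of a Gaussian supremum can be read from its Laplace transform is due to Lifshits (1994), whose work is the closest to ours in method. Since our index set and boundary move with $u$, we give a direct argument, by exponential tilting in the manner of Bahadur and Ranga Rao (1960). The monotonicity in ii) goes back to Ylvisaker (1968) and is the basis of the anti-concentration bounds of Chernozhukov et al.\ (2015). We know of no earlier source for the two-sided bound in iii), or for the use of i) and ii) together in place of the double sum.

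Organization of the paper: Section 2 states the theorems and Section 3 proves them. The Appendix supplies short proofs of two essentially known facts, the comparison lemma and the positivity of $\Ha$.

\section{Main Results}

The norm of a standard normal vector in $\R^n$ has density $w\varphi$, where
\[
w(x)=K_nx^{n-1}\mathbf 1_{\{x>0\}},\qquad K_n=\frac{\sqrt{2\pi}\,2^{1-n/2}}{\Gamma(n/2)}.
\]
Its tail is asymptotic to
\[
\Upsilon_n(u)=K_nu^{n-2}\varphi(u)=\frac{2^{1-n/2}}{\Gamma(n/2)}u^{n-2}e^{-u^2/2}.
\]
We begin with the stationary case, which is Theorem 2.3 of Hashorva and Ji (2015) in the numbering of the arXiv version. As usual $(x)_+=\max(x,0)$.

\begin{theo}\label{thm1}
Let $X$ be stationary and satisfy {\bf R1}, and let $g$ satisfy {\bf G1}. Then, as $u\to\infty$,
\[
\pk{\sup_{t\in[0,T]}\bigl(\chi_n(t)-g(t)\bigr)>u}\sim u^{(\frac2\alpha-\frac1\beta)_+}\Upsilon_n(u)\times
\begin{cases}
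c^{-1/\beta}\Gamma(1/\beta+1)\Ha,&\alpha<2\beta,\\
\mathcal P^{c}_{\alpha,\alpha/2},&\alpha=2\beta,\\
1,&\alpha>2\beta.
\end{cases}
\]
\end{theo}

The next statement contains their Theorem 2.5 (take $g=0$) and their Theorem 2.6 (take $T_1=0$, and $g$ as in {\bf G2} with $\widetilde\beta\ge\mu$).

\begin{theo}\label{thm2}
Let $X$ satisfy {\bf A1}, and let $g$ be bounded and measurable with $g(t)-g(T)=O((T-t)^\mu)$ as $t\uparrow T$. Put $u_*=u+g(T)$. Then for each $T_1\in[0,T)$, as $u\to\infty$,
\[
\pk{\sup_{t\in[T_1,T]}\bigl(\chi_n(t)-g(t)\bigr)>u}\sim u_*^{(\frac2\nu-\frac2\mu)_+}\Upsilon_n(u_*)\times
\begin{cases}
D^{1/\nu}A^{-1/\mu}\Gamma(1/\mu+1)\mathcal H_\nu,&\nu<\mu,\\
\mathcal P^{A/D}_{\nu,\nu},&\nu=\mu,\\
1,&\nu>\mu.
\end{cases}
\]
\end{theo}

\begin{remarks}\label{rem}\rm
a) Three hypotheses of the original statements are not needed. They are the lower bound on $c$ (namely $c>1/\beta$ if $\alpha<2\beta$, and $c>2/\alpha$ otherwise), the condition $r(t)<1$ for $t>0$, and a global H\"older bound on the increments in the non-stationary case. The first and the third are already absent from Bai (2018), where the trend in the stationary case is continuous.

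b) Hashorva and Ji phrase {\bf G1} as uniqueness of the minimum point. For lower semicontinuous $g$ this is equivalent to our wording. For measurable $g$ it has to be read as we do: the first estimate in their proof uses $\inf_{[\delta,T]}g>0$, and the theorem can fail without it. For example, take $T=1$, $r(t)=(1-|t|)_+$, $g(t)=3\min(t,1-t)^{1/4}$ for $t<1$, and $g(1)=1$. The supremum is then at least the larger of the independent variables $\chi_n(0)$ and $\chi_n(1)$. Its tail is therefore at least $(2+o(1))\Upsilon_n(u)$, although $\alpha>2\beta$.
\end{remarks}

\section{Further Results and Proofs}

Besides Gaussian integration by parts and elementary analysis, we use two standard results.

{\it Borell--TIS inequality} (Adler and Taylor (2007), Theorem 2.1.1). If $\xi$ is a continuous centered Gaussian field on a compact metric space, with variance at most $\sigma_0^2$, then $\E{\sup\xi}<\infty$ and $\pk{\sup\xi>\E{\sup\xi}+x}\le e^{-x^2/(2\sigma_0^2)}$ for $x>0$. In particular, all exponential moments of $\sup\xi$ are finite.

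{\it Continuity theorem} (Curtiss (1942)). If the moment generating functions of a family of probability laws on $\R$ converge to $e^{k^2/2}$ at every $k\in\R$, then these laws converge weakly to $N(0,1)$.

Our first lemma is proved in the Appendix.

\begin{lem}\label{comp}
Let $U,V$ be continuous centered Gaussian processes on a compact interval $J$ such that $\Var(U(t)-U(s))\le\Var(V(t)-V(s))$ for all $s,t\in J$. Then for every continuous $f:J\to(0,\infty)$
\[
\E{\sup_{t\in J}f(t)e^{U(t)-\frac12\Var U(t)}}\le\E{\sup_{t\in J}f(t)e^{V(t)-\frac12\Var V(t)}}.
\]
\end{lem}

The lemma applies in both directions to $\sqrt2B_\alpha$ and $\sqrt2B_\alpha(\cdot+x)$. This gives the well-known invariance (cf.\ Kabluchko et al.\ (2009), Dieker and Yakir (2014))
\begin{equation}\label{shift}
\E{\sup_{t\in[0,S]}f(t)Z(t+x)}=\E{\sup_{t\in[0,S]}f(t)Z(t)},\qquad x\ge0.
\end{equation}
Hence the non-decreasing function $S\mapsto\Ha[0,S]$ is subadditive, so the limit $\Ha$ exists and is finite. It is positive by \eqref{pos} below.

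The second lemma evaluates the constants. For related bounds see Bai et al.\ (2018) and D\c{e}bicki and Hashorva (2020). We allow $S=\infty$, in which case $\Pab{d}[0,S]$ means $\Pab{d}$.

\begin{lem}\label{const}
We have $1\le\Pab{d}<\infty$ for all $d>0$. If $d\to d_0\in[0,\infty]$ and $S\in(0,\infty]$ varies so that $dS^\beta\to\infty$, then
\[
\Pab{d}[0,S]\sim
\begin{cases}
d^{-1/\beta}\Gamma(1/\beta+1)\Ha,&d_0=0,\\
\Pab{d_0},&0<d_0<\infty,\\
1,&d_0=\infty.
\end{cases}
\]
\end{lem}

\noindent\textsc{Proof of Lemma} \ref{const}. Put $f(t)=e^{-dt^\beta}$ and $I=\int_0^Sf(t)\,dt$. Given $\ve>0$, choose $C_\ve$ such that $\Ha[0,\ell]\le(\Ha+\ve)\ell+C_\ve$ for all $\ell\ge0$. We claim that
\begin{equation}\label{sandwich}
\Ha I\le\Pab{d}[0,S]\le(\Ha+\ve)I+C_\ve .
\end{equation}
It suffices to treat $S<\infty$. For $y\in(0,1)$ write $\{t\in[0,S]:f(t)\ge y\}=[0,\ell(y)]$. Then
\[
\sup_{[0,S]}fZ\le\int_0^1\sup_{[0,\ell(y)]}Z\,dy\qquad\text{and}\qquad\int_0^1\ell(y)\,dy=I,
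\]
and taking expectations gives the upper bound. For the lower bound let $R>S$. For every $t\in[S,R]$
\[
IZ(t)=\int_{t-S}^tf(t-x)Z(t)\,dx\le\int_0^R\sup_{s\in[0,S]}f(s)Z(s+x)\,dx .
\]
Take the supremum over $t$, and then expectations. By \eqref{shift} we get $I\,\Ha[0,R-S]\le R\,\Pab{d}[0,S]$. Dividing by $R$ and letting $R\to\infty$ proves \eqref{sandwich}.

In particular $\Pab{d}<\infty$, while $\Pab{d}\ge Z(0)=1$. If $d_0=0$, then $I\sim d^{-1/\beta}\Gamma(1/\beta+1)\to\infty$, and \eqref{sandwich} gives the assertion.

If $d_0>0$, fix $d_1\in(0,d_0)$ and consider the integrable variable $W=\sup_{t\ge0}e^{-d_1t^\beta}Z(t)$. For $d>d_1$ we have $f(t)Z(t)\le We^{-(d-d_1)t^\beta}$, so only the points with $t^\beta\le(\ln W)/(d-d_1)$ matter for $\sup_{[0,S]}fZ$. When $d_0<\infty$, these points stay bounded and $S\to\infty$, so the supremum tends a.s.\ to $\sup_{t\ge0}e^{-d_0t^\beta}Z(t)$. When $d_0=\infty$, they shrink to the origin and the supremum tends to $1$. Dominated convergence finishes the proof. \QED

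The third lemma consists of observations ii) and iii). Both come from regression on the value at one time point.

\begin{lem}\label{finite}
Let $F$ be a finite set of times at which $X$ has unit variance, let $h:F\to[0,\eta]$, and put $M=\max_F(X-h)$.

a) $M$ has a density $p$ such that $e^{\eta x}p(x)/\varphi(x)$ is non-decreasing on $\R$.

b) For every $s\in F$ and $u>0$
\[
\E{w(X(s));\,M>u}\le\pk{\max_F(\chi_n-h)>u}\le\E{w(M+\eta);\,M>u}.
\]
\end{lem}

\noindent\textsc{Proof of Lemma} \ref{finite}. For $z\in\R^F$ let $\tau(z)$ be the first point at which $z-h$ is maximal. Let $r(s,t)$ be the correlation function of $X$. For $s\in F$ write
\begin{equation}\label{reg}
X(t)=r(s,t)X(s)+Y_s(t),\qquad t\in F,
\end{equation}
where $Y_s$ is independent of $X(s)$.

a) Put $q_s(y)=\pk{\tau(r(s,\cdot)y+Y_s)=s}$. Since $r(s,t)\le1=r(s,s)$, increasing $y$ raises the coordinate $s$ at least as much as any other. Thus $q_s$ is non-decreasing. Splitting according to the value of $\tau(X)$, we see that $M$ has the density
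\[
p(x)=\sum_{s\in F}\varphi(x+h(s))\,q_s(x+h(s)).
\]
Each factor $e^{\eta x}\varphi(x+h(s))/\varphi(x)=e^{(\eta-h(s))x-h(s)^2/2}$ is non-decreasing, and a) follows.

b) Let $\vk Y_s$ be the vector of the residuals in \eqref{reg} for $X_1,\ldots,X_n$. Put $\vk e=\vk X(s)/\chi_n(s)$ and
\[
\xi_s(t)=\langle\vk e,\vk X(t)\rangle=r(s,t)\chi_n(s)+\langle\vk e,\vk Y_s(t)\rangle,\qquad t\in F.
\]
Given $\vk X(s)$, the process $\langle\vk e,\vk Y_s\rangle$ has the law of $Y_s$, because $\vk e$ is a unit vector. So $\xi_s$ has the representation \eqref{reg} with $X(s)$ replaced by a variable of density $w\varphi$. That is, for Borel sets $\mathcal A\subset\R^F$,
\begin{equation}\label{proj}
\pk{\xi_s\in\mathcal A}=\E{w(X(s));\,X\in\mathcal A}.
\end{equation}
Since $\xi_s\le\chi_n$, the lower bound follows. Since also $\xi_s(s)=\chi_n(s)$, on the event $\tau(\chi_n)=s$ we have $\tau(\xi_s)=s$ and $\max_F(\xi_s-h)=\max_F(\chi_n-h)$. Hence \eqref{proj} gives
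\[
\pk{\max_F(\chi_n-h)>u}\le\sum_{s\in F}\E{w(X(s));\,\tau(X)=s,\ M>u}.
\]
On the event $\tau(X)=s$ we have $X(s)\le M+\eta$. As $w$ is non-decreasing, the upper bound follows. \QED

Both theorems of Section 2 are consequences of the following one, in which a single formula covers all the regimes.

\begin{theo}\label{gen}
Let $X$ have unit variance and correlation function $r(s,t)$ on $[0,T]$, and let $h_u$, $u>0$, be real functions on $[0,T]$ with $h_u(0)=0$. Suppose that for some $\alpha\in(0,2]$, $\kappa\ge0$ and $\beta,c,c_0,D,D_0>0$
\begin{equation}\label{local}
1-r(s,t)\sim D|t-s|^\alpha\ \text{ as }s,t\to0,\qquad h_u(t)\sim cu^\kappa t^\beta\ \text{ as }(t,u)\to(0,\infty),
\end{equation}
and that for all $s,t\in[0,T]$ and all large $u$
\begin{equation}\label{global}
1-r(s,t)\le D_0|t-s|^\alpha,\qquad h_u(t)\ge c_0u^\kappa t^\beta .
\end{equation}
Then, with $d_u=cD^{-\beta/\alpha}u^{1+\kappa-2\beta/\alpha}$,
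\[
\pk{\sup_{[0,T]}(\chi_n-h_u)>u}\sim\Pab{d_u}\,\Upsilon_n(u),\qquad u\to\infty.
\]
\end{theo}

\noindent\textsc{Proof of Theorem} \ref{gen}. Write $L_u=\Pab{d_u}\ge1$, and define $\delta_u$ by $u^\kappa\delta_u^\beta=u^{-1/2}$. Then $\delta_u\to0$, and $\eta_u:=\sup_{[0,\delta_u]}h_u\to0$ by \eqref{local}.

\medskip
\underline{Step 1: Localization.} Let $v\ge\sqrt n$, so that $w(x)e^{-vx}$ decreases on $[v,\infty)$. Apply Lemma \ref{finite} b) with $h=0$ and $\eta=0$, and then Lemma \ref{comp} to $vX$ and $\sqrt2B_\alpha((D_0v^2)^{1/\alpha}\,\cdot\,)$. For every finite $F\subset[0,T]$ this gives
\[
\pk{\max_F\chi_n>v}\le w(v)e^{-v^2}\,\E{\sup_{[0,T]}e^{vX}}\le w(v)e^{-v^2/2}\,\Ha[0,(D_0v^2)^{1/\alpha}T].
\]
Hence $\mathbb P\{\sup_{[0,T]}\chi_n>v\}=O(v^{n-1+2/\alpha}e^{-v^2/2})$, which is a form of Piterbarg's inequality. On $[\delta_u,T]$ we have $h_u\ge c_0u^{-1/2}$. Taking $v=u+c_0u^{-1/2}$, we obtain
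\begin{equation}\label{rest}
\pk{\sup_{[\delta_u,T]}(\chi_n-h_u)>u}=O\bigl(u^{n-1+2/\alpha}e^{-u^2/2-c_0\sqrt u}\bigr)=o(\Upsilon_n(u)).
\end{equation}

\underline{Step 2: The Laplace transform.} For $F\subset[0,\delta_u]$ and $v>0$ put
\[
\Lambda_F(v)=e^{-v^2/2}\,\E{e^{v\sup_F(X-h_u)}}.
\]
Fix $k\in\R$ and let $v=u+k$. By \eqref{local} there are $a_\pm\sim(Du^2)^{1/\alpha}$ and $b_\pm\sim cu^{1+\kappa}$ such that for all $s,t\in[0,\delta_u]$
\[
2a_-^\alpha|t-s|^\alpha\le\Var(vX(t)-vX(s))\le2a_+^\alpha|t-s|^\alpha,\qquad b_-t^\beta\le vh_u(t)\le b_+t^\beta .
\]
Replace $vh_u$ by these bounds, and compare $vX$ with $\sqrt2B_\alpha(a_\pm\,\cdot\,)$ by Lemma \ref{comp}. With $d_\pm=b_\mp a_\pm^{-\beta}$ the result is
\[
\Pab{d_-}[0,a_-\delta_u]\le\Lambda_{[0,\delta_u]}(u+k)\le\Pab{d_+}[0,a_+\delta_u].
\]
Here $d_\pm\sim d_u$, which has a limit in $[0,\infty]$, and $d_\pm(a_\pm\delta_u)^\beta\sim c\sqrt u\to\infty$. By Lemma \ref{const} both bounds are asymptotic to $L_u$.

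We now pass to a finite set. The graph of $h_u$ over $[0,\delta_u]$ has a countable dense subset. By path continuity, the suprema of $X-h_u$ and $\chi_n-h_u$ may be taken over the corresponding countable set of times. (The same remark shows that all our suprema are measurable.) Exhaust this set by finite sets. By monotone convergence and Dini's theorem, for each large $u$ there is a finite $F_u\subset[0,\delta_u]$ containing $0$ such that $\Lambda_{[0,\delta_u]}-\Lambda_{F_u}\le1/u$ on $[u/2,2u]$ and
\begin{equation}\label{grid}
0\le\pk{\sup_{[0,\delta_u]}(\chi_n-h_u)>u}-\pi(u)\le e^{-u^2},\qquad\text{where }\ \pi(u)=\pk{\max_{F_u}(\chi_n-h_u)>u}.
\end{equation}
In particular
\begin{equation}\label{lap}
\Lambda_{F_u}(u+k)\sim L_u\qquad\text{for every fixed }k\in\R.
\end{equation}
By \eqref{rest} and \eqref{grid}, it remains to show that $\pi(u)\sim L_u\Upsilon_n(u)$.

\medskip
\underline{Step 3: Inversion.} Let $p_u$ be the density of $M_u=\max_{F_u}(X-h_u)$ given by Lemma \ref{finite} a), and put
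\[
G_u(x)=\frac{p_u(u+x)}{\varphi(u+x)\,\Lambda_{F_u}(u)} .
\]
Since $\varphi(u+x)=e^{-ux-u^2/2}\varphi(x)$, we get from \eqref{lap}
\[
\int_\R e^{kx}G_u(x)\varphi(x)\,dx=e^{k^2/2}\,\frac{\Lambda_{F_u}(u+k)}{\Lambda_{F_u}(u)}\to e^{k^2/2},\qquad k\in\R.
\]
Thus $G_u\varphi$ is a probability density (take $k=0$), and its law converges weakly to $N(0,1)$ by the continuity theorem. Since $e^{\eta_ux}G_u(x)$ is non-decreasing, for $x\in[0,1]$
\[
e^{-2\eta_u}\,\frac{\int_{-1}^0G_u\varphi}{\int_{-1}^0\varphi}\le G_u(x)\le e^{2\eta_u}\,\frac{\int_1^2G_u\varphi}{\int_1^2\varphi}.
\]
Therefore $G_u\to1$ uniformly on $[0,1]$. It follows that for each fixed $m\ge0$
\begin{equation}\label{tail}
\begin{split}
\E{(M_u+\eta_u)^m;\,M_u>u}&=\Lambda_{F_u}(u)\,e^{-u^2/2}\int_0^\infty(u+x+\eta_u)^me^{-ux}G_u(x)\varphi(x)\,dx\\
&\sim L_uu^{m-1}\varphi(u).
\end{split}
\end{equation}
Indeed, the integral over $[0,1]$ is asymptotic to $u^{m-1}\varphi(0)$. The integral over $[1,\infty)$ is at most $(u+2)^me^{-u}$ for large $u$, because $G_u\varphi$ is a probability density.

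\medskip
\underline{Step 4: Return to the chi-process.} The upper bound in Lemma \ref{finite} b), together with \eqref{tail} for $m=n-1$, gives $\pi(u)\le(1+o(1))L_u\Upsilon_n(u)$.

For the lower bound fix $\ve\in(0,1)$, and choose $\delta\in(0,T]$ with $\Var(X(t)-X(0))\le\ve^2/4$ on $[0,\delta]$. For large $u$, the Borell--TIS inequality yields
\[
\pk{M_u>u,\ X(0)\le(1-\ve)u}\le\pk{\sup_{t\in[0,\delta]}(X(t)-X(0))>\ve u}\le e^{-u^2}.
\]
Hence, by Lemma \ref{finite} b) with $s=0$ and by \eqref{tail} with $m=0$,
\[
\pi(u)\ge w((1-\ve)u)\bigl(\pk{M_u>u}-e^{-u^2}\bigr)\sim(1-\ve)^{n-1}L_u\Upsilon_n(u).
\]
Since $\ve$ is arbitrary, the theorem is proved. \QED

\subsection{Proof of Theorem \ref{thm1}}

Take $h_u=g$, $\kappa=0$ and $D=1$. Then \eqref{local} holds by assumption. So does \eqref{global}: for small arguments it follows from \eqref{local}, and elsewhere from $1-r\le2$ and $\inf_{[\delta,T]}g>0$. Theorem \ref{gen} gives the asymptotics $\Pab{d_u}\Upsilon_n(u)$ with $d_u=cu^{1-2\beta/\alpha}$. According as $\alpha<2\beta$, $\alpha=2\beta$ or $\alpha>2\beta$, we have $d_u\to0$, $d_u=c$ or $d_u\to\infty$. Since $d_u^{-1/\beta}=c^{-1/\beta}u^{2/\alpha-1/\beta}$, Lemma \ref{const} gives the three stated cases. \QED

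\subsection{Proof of Theorem \ref{thm2}}

Replacing $g$ by $g-g(T)$ and $u$ by $u_*$, we may assume that $g(T)=0$. Fix a small $\theta\in(0,T-T_1)$. For $t\in[0,\theta]$ put
\[
\overline X(t)=\frac{X(T-t)}{\sigma(T-t)},\qquad h_u(t)=u\Bigl(\frac1{\sigma(T-t)}-1\Bigr)+\frac{g(T-t)}{\sigma(T-t)},
\]
and let $\overline\chi_n(t)=\chi_n(T-t)/\sigma(T-t)$ be the chi-process of $\overline X$. Then
\[
\chi_n(T-t)-g(T-t)>u\quad\Longleftrightarrow\quad\overline\chi_n(t)-h_u(t)>u .
\]
As $t\downarrow0$, the bracket in $h_u$ is asymptotic to $At^\mu$, and the last term, which does not depend on $u$, is $O(t^\mu)$. So for small enough $\theta$ the pair $\overline X$, $h_u$ satisfies \eqref{local} and \eqref{global} on $[0,\theta]$, with $(\alpha,\beta,c,\kappa)=(\nu,\mu,A,1)$, $c_0=A/4$ and $D_0=2D$. Theorem \ref{gen} gives
\[
\pk{\sup_{[T-\theta,T]}(\chi_n-g)>u}\sim\mathcal P_{\nu,\mu}^{d_u}\Upsilon_n(u),\qquad d_u=AD^{-\mu/\nu}u^{2-2\mu/\nu}.
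\]
By Lemma \ref{const} this is the asserted expression.

The function $\sigma$ is continuous because $X$ is a continuous Gaussian process, so its maximum on $[T_1,T-\theta]$ is less than $1$. Moreover $g$ is bounded and $\chi_n(t)=\sup_{\|\vk e\|=1}\langle\vk e,\vk X(t)\rangle$. By the Borell--TIS inequality, the interval $[T_1,T-\theta]$ contributes $o(\Upsilon_n(u))$. \QED

\section{Appendix}

\noindent\textsc{Proof of Lemma} \ref{comp}. By continuity and monotone convergence it suffices to consider finitely many points $t_1,\ldots,t_l$. Take $U$ and $V$ independent, write $U_i=U(t_i)$ and $V_i=V(t_i)$, and put $\Delta_{ij}=\Cov(V_i,V_j)-\Cov(U_i,U_j)$. The hypothesis says that $\Delta_{ii}+\Delta_{jj}-2\Delta_{ij}\ge0$. For $\lambda\in[0,1]$ let
\[
z_i(\lambda)=\sqrt{1-\lambda}\,U_i+\sqrt\lambda\,V_i-\tfrac12\bigl(\Var U_i+\lambda\Delta_{ii}\bigr)+\ln f(t_i).
\]
For $\rho>1$ put $N(z)=(\sum_ie^{\rho z_i})^{1/\rho}$ and $\omega_i=e^{\rho z_i}/N^\rho$. Then
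\[
\sum_i\omega_i=1,\qquad\partial_iN=N\omega_i,\qquad\partial_i\partial_jN=N\bigl(\rho\,\omega_i\mathbf 1_{\{i=j\}}-(\rho-1)\omega_i\omega_j\bigr).
\]
These functions grow at most exponentially, so Gaussian integration by parts gives, for $0<\lambda<1$,
\begin{align*}
\frac{d}{d\lambda}\E{N(z(\lambda))}&=\frac12\sum_{i,j}\Delta_{ij}\E{\partial_i\partial_jN}-\frac12\sum_i\Delta_{ii}\E{\partial_iN}\\
&=\frac{\rho-1}4\sum_{i,j}(\Delta_{ii}+\Delta_{jj}-2\Delta_{ij})\,\E{N\omega_i\omega_j}\ge0 .
\end{align*}
Thus $\E{N(z(0))}\le\E{N(z(1))}$. Since $\max_ie^{z_i}\le N(z)\le l^{1/\rho}\max_ie^{z_i}$, the lemma follows on letting $\rho\to\infty$. \QED

\noindent\textsc{Positivity of} $\Ha$. We have $\E{Z(t)}=1$ and $\mathbb E\{\sqrt{Z(s)Z(t)}\}=e^{-|t-s|^\alpha/4}$. By the Cauchy--Schwarz inequality
\begin{equation}\label{pos}
S^2=\Bigl(\mathbb E\int_0^SZ(t)\,dt\Bigr)^2\le\E{\sup_{[0,S]}Z}\,\E{\Bigl(\int_0^S\sqrt{Z(t)}\,dt\Bigr)^2}\le\Ha[0,S]\;S\int_\R e^{-|t|^\alpha/4}\,dt .
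\end{equation}
Hence $\Ha\ge\bigl(\int_\R e^{-|t|^\alpha/4}\,dt\bigr)^{-1}>0$. \QED

\end{document}
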